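# Optimal regression and classification under every design via shifted multi-resolution trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of an $s$-Hölder regression function on $[0,1]^d$ from $n$ noisy values, with no assumption on the design. The best accuracy at a point is then a modulus of continuity that depends on the whole design. For general $d$ and $s$, the estimators known to attain it solve a convex program in the entire sample at each point, and we show that local polynomials can miss it by a power of $n$. We construct an estimator that attains it for every design, at every point and at every confidence level, up to a constant depending only on $d$ and $s$. It is built in nearly linear time: adding an observation, removing one, or evaluating the estimator costs $(\log n)^{O(1)}$ operations. The key fact is that, among a bounded number of shifted dyadic trees, there is always one along which estimation loses only a constant factor. Under a margin assumption, the associated plug-in classifier attains the minimax rate with no assumption on the law of the covariate, and super-fast rates when this law is regular.

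**AMS subject classifications:** Primary 62G08, 62G05; Secondary 62H30, 68W25.

**Key-Words:** Nonparametric regression; Arbitrary design; Multi-resolution analysis; Finiteness principle; Plug-in classifier; Margin assumption.

## 1 Introduction

### 1.1 Setting

*The regression problem.* We observe
$$Y_i=\eta(x_i)+\xi_i,\qquad i=1,\dots,N,$$
where $N\le n$, $n\ge2$ is a known bound on the sample size, and $x_1,\dots,x_N\in[0,1]^d$ are arbitrary, possibly repeated. A random design is handled by conditioning on it. We want to estimate $\eta(x)$ at any $x\in[0,1]^d$, knowing that the Hölder norm $\|\eta\|_s$ is at most $M$. The difficulty at $x$ is measured by the **modulus**
$$\omega(x,\tau):=\max\Big\{f(x):\ \|f\|_s\le M,\ \sum_{i=1}^N f(x_i)^2\le\tau^2\Big\},\qquad\tau>0.\tag{1}$$
Under Gaussian noise of variance $\sigma^2$, the minimax error at $x$ is of order $\omega(x,\sigma)$ [10]. On a regular design this is the usual rate $n^{-s/(2s+d)}$. In general it reflects the gaps, the clusters and the curvature of the design at all scales.

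*The classification problem.* Here $Y_i\in\{0,1\}$, $\eta$ is the conditional probability of the label $1$, and the target is the Bayes rule $h^*=\mathbf 1\{\eta\ge1/2\}$. A **plug-in classifier** replaces $\eta$ by an estimator in this formula.

### 1.2 Motivations

Wavelet estimators are fast, but need a regular design. The local polynomial estimator (LPE) is more tolerant, but runs a new regression at every point. Monnier [21] combined the two advantages by projecting locally on a multi-resolution analysis whose grid moves with the point of estimation. He assumes that the design density is bounded above and below on a support that locally contains cubes.

This raises the question of whether optimal accuracy and wavelet-like cost are compatible for *every* design. We show that they are, in all dimensions and for all $s>0$.

### 1.3 The hypotheses

*Assumption on $\eta$.* Write $m=\lceil s\rceil-1$ and $\gamma=s-m\in(0,1]$, and let $|\cdot|$ be the maximum norm of $\mathbb R^d$. For $f:\mathbb R^d\to\mathbb R$, set
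$$\|f\|_s=\max\Big\{\max_{|\alpha|\le m}\sup|\partial^\alpha f|,\ \max_{|\alpha|=m}\sup_{y\ne z}\frac{|\partial^\alpha f(y)-\partial^\alpha f(z)|}{|y-z|^\gamma}\Big\},$$
where $|\alpha|$ is the order of the multi-index $\alpha$.

**(H$_s$)** $\|\eta\|_s\le M$.

For non-integer $s$, this is the generalized Lipschitz condition of [21], up to equivalence of norms.

*Assumptions on the noise.* Upper bounds use the first assumption and the lower bound uses the second.

**(N1)** The $\xi_i$ are independent and $\mathbb E e^{t\xi_i}\le e^{\sigma^2t^2/2}$ for all $t\in\mathbb R$.

**(N2)** The $\xi_i$ are independent $\mathcal N(0,\sigma^2)$ variables.

*Assumptions on the design.* There are none.

## 2 Our results

We construct an estimator $\hat\eta$ such that, for every design, every $x$ and every $\tau\ge\max(\sigma,M/n)$,
$$\mathbb P\big(|\hat\eta(x)-\eta(x)|>C\,\omega(x,\tau)\big)\le3e^{-\tau^2/2\sigma^2},\qquad C=C(d,s).$$
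Its main features are the following.

1. No estimator does better by more than a constant factor, whatever the design, the point, the confidence level or the computing time (Theorem 7.2). The LPE does not have this property, whatever its degree, nonnegative kernel and bandwidth (Proposition 10.1).
2. An insertion, a deletion or an evaluation costs $(\log n)^{O(1)}$ operations (Theorem 7.1). For $s>1$ and $d\ge2$, we know of no earlier method with this accuracy that avoids processing the whole sample at each point.
3. The noise level need not be known. If it is known, $s$ may be unknown, at the usual logarithmic price (Theorem 8.1).
4. The plug-in classifier has the optimal error exponent at each point, up to a constant factor in the margin. The same classifier attains both rates of Audibert and Tsybakov [4], with and without regularity of the design (Section 9).

The constant $C$ and the exponent of $\log n$ depend on $d$ and $s$ and are large. We determine the complexity of the problem up to logarithmic factors, and do not claim that the algorithm is practical as it stands.

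Section 3 reviews earlier work and Section 4 explains the idea. Sections 5 and 6 build the estimator. The results are stated in Sections 7 to 10 and proved in Section 11. The Appendix states the two extension theorems that we use.

## 3 Literature review

### 3.1 Classification with plug-in classifiers

Under a margin assumption of exponent $\vartheta$, Audibert and Tsybakov [4] obtained the rate $n^{-s(1+\vartheta)/(2s+d)}$ with the LPE when the design is regular. Monnier [21] obtained it at a lower cost.

Without a lower bound on the density, the minimax rate is $n^{-s(1+\vartheta)/((2+\vartheta)s+d)}$. It is reached in [4] by risk minimization over an exponentially large net. For $s\le2$, it is reached up to a logarithm by risk minimization over decorated trees [6]. A tail bound similar to (8) below, for one fixed threshold, follows by applying the minimax procedure of [2] to such a net.

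### 3.2 Regression on an irregular design

The LPE is optimal on regular designs [24], and wavelet methods have been adapted to random designs in several ways [17, 18]. Degenerate designs were studied in [14] for $d=1$, in [22, 27] for $s\le1$, and in [26] near manifolds.

For a general design, Donoho [10] showed that (1) governs the minimax risk and that a linear estimator is nearly optimal. Its weights solve a convex program whose size grows with the sample and which changes with $x$ [3, 16].

### 3.3 Fitting a smooth function to data

The finiteness principle goes back to Brudnyi and Shvartsman [7] and was proved in general by Fefferman [11, 12]. Fefferman and Klartag [13] derived from it an $O(N\log N)$ algorithm, based on approximate convex sets of jets, that fits a smooth function within prescribed pointwise tolerances. See [19] for recent work on exact jet data. These methods do not average out random errors: tolerances of order $\sigma$ only guarantee an error of order $\sigma$.

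We also borrow Chan's shifted trees [8], the sparse approximation of convex hulls [1], bases of maximal volume [5], and selection by intersecting intervals [20, 15, 9].

## 4 A primer on estimation along shifted trees

Along a dyadic tree, a Hölder function is a sum of polynomial corrections, of size $h^s$ on a cube of side $h$. The bias of a linear estimator is therefore bounded by a weighted sum of its local moments. Such a sum can be minimized from the leaves to the root.

This bound is wasteful when the boundary of a large cube separates two nearby design points, because the tree then forgets that together they measure a derivative. Centering the grid at $x$ does not help with pairs located elsewhere. We use a bounded number of shifted trees instead.

Suppose that all of them perform badly at $x$. By duality, each tree carries a function that is large at $x$ and has $\ell_2$-norm at most $\tau$ on the design. The maximum of their absolute values has $\ell_2$-norm $O(\tau)$, and we use it as a *pointwise* tolerance. Any small set of points is well represented in one of the trees, and on that set the function of this tree agrees with a Hölder function. The finiteness principle then provides a single Hölder function that is large at $x$ and respects the tolerance everywhere. Thus $\omega(x,\tau)$ is large, and no estimator could have performed well.

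## 5 Notations

### 5.1 Preliminary notations

Unless otherwise stated, $c$ and $C$ are positive constants depending only on $d$ and $s$. We write $|\cdot|_q$ for $\ell_q$-norms and $D=\binom{m+d}{d}$. Arithmetic operations, comparisons, square roots and integer parts have unit cost, and the powers $2^{-js}$ are precomputed.

The maximum in (1) is attained, by the Arzelà–Ascoli theorem. Constant functions and scaling show that, for $a\ge1$,
$$\min(M,\tau/\sqrt n)\le\omega(x,\tau)\le M,\qquad\omega(x,\tau)\le\omega(x,a\tau)\le a\,\omega(x,\tau).\tag{2}$$

### 5.2 The trees

Let $J$ be an integer with $d\,2^{-J\min(s,1)}\le n^{-2}$, the smallest one except in Section 8. Put $G=2^{-J}\mathbb Z^d\cap[0,1]^d$, and round each $z\in[0,1]^d$ to $\bar z=2^{-J}\lfloor2^Jz\rfloor\in G$. Then
$$|f(z)-f(\bar z)|\le n^{-2}\|f\|_s.\tag{3}$$

Let $k$ be the integer of Theorem A.2 and let $U=2dk^2+1$. For $u=0,\dots,U-1$, the tree $\mathcal T_u$ has root $[0,2)^d-(u/U,\dots,u/U)$. It is obtained by dyadic subdivision down to half-open cubes of side $2^{-J}$. The root has depth $0$, the leaves have depth $J+1$, and a leaf contains at most one point of $G$.

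For a cube $Q$ with side $h_Q$ and lower corner $z_Q$, set
$$\phi_Q(z)=\Big(\big((z-z_Q)/h_Q\big)^\alpha\Big)_{|\alpha|\le m}\in\mathbb R^D.$$
Notice that $|\phi_Q(z)|_\infty=1$ for $z\in Q$.

### 5.3 Local moments

Fix $x$ and a tree. For $\theta\in\mathbb R$ and $w\in\mathbb R^N$, define
$$p_Q(\theta,w)=\sum_{i:\,\bar x_i\in Q}w_i\phi_Q(\bar x_i)-\theta\,\mathbf 1_Q(\bar x)\phi_Q(\bar x),\qquad\lambda_Q(\theta,w)=\big(\theta\,\mathbf 1_Q(\bar x),\ p_Q(\theta,w)\big),$$
$$b_Q(\theta,w)=\sum_{Q'\subseteq Q}h_{Q'}^s\,|p_{Q'}(\theta,w)|_\infty,\qquad v_Q(w)=\Big(\sum_{i:\,\bar x_i\in Q}w_i^2\Big)^{1/2},$$
where $Q'$ ranges over cubes of the tree. We call $\lambda_Q\in\mathbb R^{1+D}$ the **state**. If $Q$ is not a leaf, then $\lambda_Q=\sum_cS_c\lambda_c$, where $c$ ranges over the $2^d$ children of $Q$ and the matrix $S_c$ performs the change of monomial basis.

We write $B_u(w)=b_Q(1,w)$ when $Q$ is the root of $\mathcal T_u$. By Lemma 11.1, for an explicit $C_1=C_1(d,m)$,
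$$\Big|f(\bar x)-\sum_iw_if(\bar x_i)\Big|\le C_1B_u(w)\,\|f\|_s.\tag{4}$$

## 6 Construction of the estimator $\hat\eta$

### 6.1 The tables

Set
$$\varepsilon=\frac1{2(2^d+3)(J+1)},\qquad\Gamma_j=\{(1+\varepsilon)^l:l\in\mathbb Z\}\cap[\varepsilon^jn^{-2},\,2n],$$
$$K_Q(b,v)=\{\lambda_Q(\theta,w):\ b_Q(\theta,w)\le b,\ v_Q(w)\le v\}.$$

A **record** for $(Q,b,v)$ is a pair $\big(\lambda_Q(\theta,w),\sum_{\bar x_i\in Q}w_iY_i\big)$, where $(\theta,w)$ satisfies these two constraints and does not depend on the responses. The weights themselves are never stored. The **table** of a cube $Q$ of depth $j$ consists of a list $L_Q(b,v)$ of records for each $(b,v)\in\Gamma_j^2$.

*Empty cubes.* If $Q$ contains neither $\bar x$ nor any $\bar x_i$, each list is $\{0\}$ and nothing is stored.

*Leaves.* Let $z$ be the point of $G$ in $Q$, and let $N_z$ be the number of $i$ with $\bar x_i=z$. By the Cauchy–Schwarz inequality,
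$$K_Q(b,v)=\big\{(\theta,(W-\theta)\phi_Q(z)):\ |W|\le v\sqrt{N_z},\ h_Q^s|W-\theta|\le b\big\},$$
with the extra constraint $\theta=0$ if $z\ne\bar x$. We list the vertices of this set, of which there are at most four. Each is paired with $W$ times the mean response at $z$, or with $0$ if $N_z=0$.

*Other cubes.* Consider in turn each choice of numbers $b_0$ and $(b_c,v_c)_c$ in $\Gamma_{j+1}$ such that
$$b_0+\sum_cb_c\le b,\qquad\sum_cv_c^2\le v^2.\tag{5}$$
For each choice, perform the following two steps.

1. *Merge.* Form the set $V$ of all sums $\sum_c\pm(S_c\lambda_c,y_c)$ with $(\lambda_c,y_c)\in L_c(b_c,v_c)$.
2. *Cut.* Treat successively the $2D$ half-spaces $H$ that express $h_Q^s|p|_\infty\le b_0$. Replace $V$ by $V\cap H$, together with the points at which the segments from $V\cap H$ to $V\setminus H$ meet $\partial H$. This replaces $\operatorname{conv}V$ by $(\operatorname{conv}V)\cap H$.

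Then pool the resulting sets and perform a last step.

3. *Thin.* Among their states, choose a basis of the span with maximal volume. By Cramer's rule, all states have coordinates in $[-1,1]$ in this basis. Keep the records of the basis, and one record in each occupied cell of the coordinate grid of mesh $\varepsilon/(D+1)$. They form $L_Q(b,v)$.

All tests and all interpolation coefficients involve the states only.

### 6.2 Updates and queries

The table of a cube that does not contain $\bar x$ does not depend on $x$. We store the tables computed with no query point, and at each leaf the number and the sum of its responses.

To insert or delete an observation, we recompute the $J+2$ tables between its leaf and the root, in each tree. To answer a query at $x$, we recompute a copy of the tables between the leaf of $\bar x$ and the root, with $\bar x$ present.

Each record $((\theta,p),y)$ with $\theta\ne0$ in a root list $L(b,v)$ then yields the triple
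$$\hat b=\frac{C_1b}{|\theta|}+\frac{1+\sqrt n\,\hat v}{n^2},\qquad\hat v=\frac v{|\theta|},\qquad\hat y=\frac y\theta.\tag{6}$$
The query returns the list $\mathcal L(x)$ of all these triples, together with $(1,0,0)$.

### 6.3 The estimator

Let $\tau_l=2^lM/n$, and let $l^*$ be the first $l\ge0$ with $\tau_l\ge M\sqrt n$. For $0\le l<l^*$, choose $(\hat b,\hat v,\hat y)\in\mathcal L(x)$ minimizing $M\hat b+\tau_l\hat v$, the first one in case of a tie, and put
$$I_l=[\hat y-M\hat b-\tau_l\hat v,\ \hat y+M\hat b+\tau_l\hat v].$$
Put $I_{l^*}=[-M,M]$. Let $\hat l$ be the smallest $l$ such that $I_l\cap\dots\cap I_{l^*}\neq\emptyset$. We define $\hat\eta(x)$ as the midpoint of $I_{\hat l}\cap\dots\cap I_{l^*}$.

## 7 The results

**Theorem 7.1.** *There are $C$ and $\kappa$, depending only on $d$ and $s$, such that the following holds for every design.*

*(i) An insertion, a deletion or an evaluation of $\hat\eta$ takes at most $C(\log n)^\kappa$ operations. The storage is at most $C(N+1)(\log n)^\kappa$.*

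*(ii) Under* (H$_s$) *and* (N1)*, for all $x\in[0,1]^d$ and $\tau\ge\max(\sigma,M/n)$,*
$$\mathbb P\big(|\hat\eta(x)-\eta(x)|>C\,\omega(x,\tau)\big)\le3e^{-\tau^2/2\sigma^2}.$$

The matching lower bound is the classical two-point bound. We write $\Phi$ for the standard normal distribution function.

**Theorem 7.2.** *Under* (N2)*, for every design, every $x$, every $\tau>0$ and every estimator $\tilde\eta$,*
$$\sup_{\|\eta\|_s\le M}\mathbb P\big(|\tilde\eta(x)-\eta(x)|\ge\omega(x,\tau)\big)\ge\Phi(-\tau/\sigma).$$

**Corollary 7.1.** *Assume* (N2) *with $\sigma\ge M/n$, and let $q\ge1$. For every design and every $x$,*
$$\sup_{\|\eta\|_s\le M}\mathbb E|\hat\eta(x)-\eta(x)|^q\le C(d,s,q)\,\inf_{\tilde\eta}\sup_{\|\eta\|_s\le M}\mathbb E|\tilde\eta(x)-\eta(x)|^q.$$

Theorem 7.1 comes from a deterministic statement: a query returns the whole trade-off between bias and variance at $x$. Call $(\hat b,\hat v,\hat y)$ a **certificate** if there are weights $w$, not depending on the responses, such that
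$$\hat y=\sum_iw_iY_i,\qquad|w|_2\le\hat v,\qquad\Big|f(x)-\sum_iw_if(x_i)\Big|\le\hat b\,\|f\|_s\quad\text{for all }f.$$
Testing against the maximizer in (1) shows that every certificate satisfies $M\hat b+\tau\hat v\ge\omega(x,\tau)$.

**Theorem 7.3.** *The list $\mathcal L(x)$ consists of certificates, and updates and queries have the cost stated in Theorem 7.1(i). For all $M>0$ and $\tau\ge M/n$,*
$$\min_{\mathcal L(x)}\,(M\hat b+\tau\hat v)\le C\,\omega(x,\tau).$$

This rests in turn on the fact that one of the trees is always good enough.

**Theorem 7.4.** *For every design, every $x$ and every $\tau\ge M/n$,*
$$\min_{0\le u<U}\ \min_{w\in\mathbb R^N}\big(MB_u(w)+\tau|w|_2\big)\le C_3\,\omega(x,\tau),\qquad C_3=C_3(d,s)\ge1.$$

## 8 Refinement of the results

Suppose now that $s\in[1/r,r]$ is unknown, while $M$, $\sigma$ and the integer $r$ are known. Write $\omega_s$ for the modulus (1). Fix $a\ge1$ and $\tau=\sigma\sqrt{2a\log n}$, and let $J$ be the smallest integer with $d\,2^{-J/r}\le n^{-2}$.

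Run the algorithm with this $J$ for each $s'\in J^{-1}\mathbb Z\cap[1/r,r]$. For each $s'$, choose the triple minimizing $M\hat b+\tau\hat v$, and let $I_{s'}$ be the closed interval with center $\hat y$ and radius $2dM\hat b+\tau\hat v$. Let $\hat\eta^{\rm ad}(x)$ be the midpoint of $\bigcap_{s''\le s'}I_{s''}$, for the largest $s'$ that makes this set nonempty.

**Theorem 8.1.** *Updates and evaluations of $\hat\eta^{\rm ad}$ take $(\log n)^{O(1)}$ operations, with constants depending on $d$ and $r$. Assume* (H$_s$)*,* (N1) *and $\tau\ge M/n$. For every design and every $x$,*
$$\mathbb P\big(|\hat\eta^{\rm ad}(x)-\eta(x)|>C(d,r,s)\,\omega_s(x,\tau)\big)\le2rJn^{-a}.$$

The factor $\sqrt{\log n}$ in $\tau$ is the familiar price of pointwise adaptation [20].

## 9 Classification via shifted multi-resolution trees

Let the $Y_i$ be independent Bernoulli variables with means $\eta(x_i)$. Assume that $\|\eta-1/2\|_s\le M$ and $n\ge2M$. By Hoeffding's lemma, (N1) holds with $\sigma=1/2$. In this section, $\hat\eta$ is $1/2$ plus the estimator computed from the $Y_i-1/2$, and $\hat h=\mathbf 1\{\hat\eta\ge1/2\}$.

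**Theorem 9.1.** *Fix a design, a point $x$ and $\tau\ge1/2$.*

*(i) If $|\eta(x)-1/2|>C\omega(x,\tau)$, then $\mathbb P(\hat h(x)\ne h^*(x))\le3e^{-2\tau^2}$.*

*(ii) For every classifier $\tilde h$, there is an $\eta$ in the class such that $|\eta(x)-1/2|\ge\omega(x,\tau)/(4\max(M,1))$ and $\mathbb P(\tilde h(x)\ne h^*(x))\ge\frac14e^{-2\tau^2}$.*

Now let the design $X_1,\dots,X_n$ and a new covariate $X$ be independent with law $\mu$ on $[0,1]^d$. The excess risk is
$$\mathscr T(\hat h)=\mathbb E\,|2\eta(X)-1|\,\mathbf 1\{\hat h(X)\ne h^*(X)\}.\tag{7}$$
We consider two assumptions.

**(MA)** $\mathbb P(0<|2\eta(X)-1|\le t)\le C_*t^\vartheta$ for all $t>0$.

**(S)** The law $\mu$ is carried by a set $\mathcal A$ on which it has a density between $\mu_{\min}>0$ and $\mu_{\max}$. For $h=n^{-1/(2s+d)}$ and each $x\in\mathcal A$, the set $\{z\in\mathcal A:|z-x|\le h\}$ has volume at least $c_0h^d$.

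For supports in the unit cube, (S) follows from assumptions (D1) and (S2) of [21]. For large $n$, it also follows from the strong density assumption of [4].

**Corollary 9.1.** *The constants below may also depend on $M$ and on the constants of the assumptions in force.*

*(i) For every law $\mu$ and every $t>0$,*
$$\mathbb P\big(|\hat\eta(X)-\eta(X)|>t\big)\le Cn^{-1}t^{-2-d/s}.\tag{8}$$
*Under* (MA)*, $\mathscr T(\hat h)\le Cn^{-s(1+\vartheta)/((2+\vartheta)s+d)}$.*

*(ii) Under* (MA) *and* (S)*, $\mathscr T(\hat h)\le Cn^{-s(1+\vartheta)/(2s+d)}$.*

The rate in (i) is that of the lower bound in [4, Theorem 4.1]. The rate in (ii) is the fast or super-fast rate of [4, 21]. The classifier uses neither $\vartheta$ nor any information on $\mu$.

## 10 Comparison with the LPE

An LPE of degree $\ell$ with a nonnegative kernel has weights of the form
$$w_i=K_i\,\pi(x_i),\qquad K_i\ge0,\quad\pi\text{ a polynomial of degree at most }\ell.\tag{9}$$
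We allow $K_i$ and $\pi$ to depend arbitrarily on $x$ and on the design. The next result shows that Theorem 7.1 cannot be obtained by speeding up such an estimator.

**Proposition 10.1.** *Let $d=s=2$, $M=\sigma=1$ and $\ell\ge1$. There is $c=c(\ell)>0$ such that, for arbitrarily large $n$, some design of size $n$ and some point $x$ have the following property. Under* (N2)*, every linear estimator of the form* (9) *has worst-case root mean squared error at least $cn^c\,\omega(x,1)$ at $x$.*

## 11 Proofs

### 11.1 Proof of the regression results

#### 11.1.1 Proof of Theorem 7.1

Part (i) is contained in Theorem 7.3, since $l^*=O(\log n)$.

We turn to (ii). If $\tau\ge M\sqrt n$, then $\omega(x,\tau)=M$ by (2), and the error is at most $2M$. Otherwise let $l$ be the first index with $\tau_l\ge\tau$, so that $\tau_l\le2\tau$.

The interval $I_{l^*}$ contains $\eta(x)$. Every other $I_{l'}$ comes from a certificate chosen independently of the responses. It can miss $\eta(x)$ only if $|\sum_iw_i\xi_i|>\tau_{l'}|w|_2$. As $\tau\ge\sigma$, the probability that one of $I_l,\dots,I_{l^*}$ misses $\eta(x)$ is at most
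$$\sum_{j\ge0}2e^{-4^j\tau^2/2\sigma^2}\le3e^{-\tau^2/2\sigma^2}.$$
Outside this event $\hat l\le l$, so that $\hat\eta(x)$ and $\eta(x)$ both lie in $I_l$. By Theorem 7.3 and (2), this interval has length at most $C\omega(x,\tau)$. ∎

#### 11.1.2 Proof of Theorem 7.2 and Corollary 7.1

Let $f$ attain the maximum in (1). Under $\eta=f$ and $\eta=-f$, the data are Gaussian vectors whose means are at distance at most $2\tau$. The test $\mathbf 1\{\tilde\eta(x)\ge0\}$ therefore errs with probability at least $\Phi(-\tau/\sigma)$ under one of them. When it errs, $|\tilde\eta(x)-\eta(x)|\ge f(x)$. This proves Theorem 7.2, and shows that the minimax risk is at least $\Phi(-1)\omega(x,\sigma)^q$.

On the other hand, Theorem 7.1 and (2) give
$$\mathbb P\big(|\hat\eta(x)-\eta(x)|>aC\omega(x,\sigma)\big)\le3e^{-a^2/2},\qquad a\ge1.\tag{10}$$
The corollary follows by integration. ∎

#### 11.1.3 Proof of Theorem 7.4

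Let $\mathcal F_u(M)$ be the set of functions on $G$ of the form
$$f(z)=\sum_{Q\in\mathcal T_u,\ Q\ni z}\langle a_Q,\phi_Q(z)\rangle,\qquad a_Q\in\mathbb R^D,\quad|a_Q|_1\le Mh_Q^s.\tag{11}$$
This set is compact, convex and symmetric. For $f$ as in (11), we have $\sum_iw_if(\bar x_i)-f(\bar x)=\sum_Q\langle a_Q,p_Q(1,w)\rangle$. Hence
$$\max_{f\in\mathcal F_u(M)}\Big(f(\bar x)-\sum_iw_if(\bar x_i)\Big)=MB_u(w).\tag{12}$$

*Duality in one tree.* The infimum over $w$ of $\tau|w|_2-\sum_iw_if(\bar x_i)$ is $0$ if $\sum_if(\bar x_i)^2\le\tau^2$, and $-\infty$ otherwise. By (12) and the minimax theorem,
$$t_u:=\min_w\big(MB_u(w)+\tau|w|_2\big)=\max\Big\{f(\bar x):\ f\in\mathcal F_u(M),\ \sum_if(\bar x_i)^2\le\tau^2\Big\}.$$
Let $t=\min_ut_u$, which we may assume positive. Multiplying each maximizer by $t/t_u\le1$, we find for every $u$ a function $f_u\in\mathcal F_u(M)$ with
$$f_u(\bar x)=t,\qquad\sum_if_u(\bar x_i)^2\le\tau^2.$$

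*From the trees to a Hölder function.* On $E=\{\bar x,\bar x_1,\dots,\bar x_N\}$, define data $g$ and tolerances $e$ by
$$g(\bar x)=t,\quad e(\bar x)=0,\qquad g(z)=0,\quad e(z)=\max_u|f_u(z)|\quad\text{for }z\ne\bar x.$$
Then $|f_u-g|\le e$ on $E$ for every $u$.

Let $S\subset E$ have at most $k$ points. By Lemma 11.2, some tree $\mathcal T_u$ is faithful on $S$. By Lemma 11.3, there is $F_S$ with $\|F_S\|_s\le C_2M$ and $F_S=f_u$ on $S$. In particular $|F_S-g|\le e$ on $S$.

Theorem A.2 now gives $F$ with $\|F\|_s\le AC_2M$ and $|F-g|\le Ae$ on $E$. Thus $F(\bar x)=t$, and $|F(\bar x_i)|\le A\max_u|f_u(\bar x_i)|$ for all $i$. The last inequality also holds when $\bar x_i=\bar x$, since $A\ge1$. It follows that
$$\sum_iF(\bar x_i)^2\le A^2\sum_u\sum_if_u(\bar x_i)^2\le A^2U\tau^2.$$

*Removing the rounding.* Let $A'=A\max(C_2,\sqrt U)$ and $f=F/A'$. Then $\|f\|_s\le M$, and by (3),
$$\Big(\sum_if(x_i)^2\Big)^{1/2}\le\tau+Mn^{-3/2}\le2\tau.$$
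Therefore $t/A'=f(\bar x)\le\omega(x,2\tau)+Mn^{-2}$. By (2) and $\tau\ge M/n$, this is at most $3\omega(x,\tau)$. ∎

#### 11.1.4 Proof of Theorem 7.3

*Validity.* By Proposition 11.1, a triple (6) comes from a record, realized by some $(\theta,w)$. The weights $w'=w/\theta$ satisfy
$$\hat y=\sum_iw_i'Y_i,\qquad|w'|_2\le\hat v,\qquad B_u(w')\le b/|\theta|.$$
Since $|w'|_1\le\sqrt n\,\hat v$, inequalities (3) and (4) show that the triple is a certificate. So is $(1,0,0)$, with zero weights.

*Accuracy.* Put $t=C_3\omega(x,\tau)$. If $t\ge M$, the triple $(1,0,0)$ suffices. Otherwise (2) gives $\tau/\sqrt n\le t<M$, so that
$$t/M\in[n^{-3/2},1],\qquad t/\tau\in[n^{-1/2},n].$$
Round these two numbers up to elements $b\le2t/M$ and $v\le2t/\tau$ of $\Gamma_0$.

By Theorem 7.4, for the root $Q$ of one of the trees, $K_Q(b,v)$ contains a state with first coordinate $1$. By Proposition 11.1, $L_Q(b,v)$ then contains a record with $|\theta|\ge1/2$. Its triple satisfies $\tau\hat v\le4t$ and
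$$M\hat b\le4C_1t+\tau/n+\tau\hat v\le(4C_1+5)t.$$

*Cost.* Since $\log n\le J$, each $\Gamma_j$ has at most $CJ^3$ elements. After thinning, each list has at most $CJ^{D+1}$ records. The number of choices in (5) is polynomial in $J$. For each choice, merging takes a bounded power of the list size, and each of the $2D$ cuts at most squares the number of points, up to a constant. A basis of maximal volume is found by trying all subsets of at most $D+1$ states.

A table is therefore computed from those of its children in $J^{O(1)}$ operations, with an exponent depending only on $d$ and $m$. An update or a query recomputes $U(J+2)$ tables, and at most $NU(J+2)$ tables are stored. Finally $J\le C\log n$. ∎

#### 11.1.5 Proof of Theorem 8.1

There are at most $rJ$ values of $s'$, and the cost of the algorithm depends on $s'$ only through $\lceil s'\rceil\le r$. This gives the cost.

Let $s^+=\lceil Js\rceil/J$, and notice that $\lceil s^+\rceil=\lceil s\rceil$. We claim that for $s'\le s^+$, the triples computed for $s'$ have bias at most $2dM\hat b$ at $\eta$.

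If $s'<s^+$, then $s'<s$ and $\|\eta\|_{s'}\le2d\|\eta\|_s$, which gives the claim. For $s'=s^+$, the trees, the moments and $C_1$ are the same as for $s$. Moreover $h^s\le2h^{s^+}$ for $h\ge2^{-J}$, so that $B_u$ at most doubles when $s^+$ is replaced by $s$. The claim then follows from (3), (4) and (6).

Hence, with probability at least $1-2rJn^{-a}$, every $I_{s'}$ with $s'\le s^+$ contains $\eta(x)$. On this event $\hat\eta^{\rm ad}(x)\in I_{s^+}$, and this interval has length at most $C\omega_{s^+}(x,\tau)$ by Theorem 7.3. The constant of that theorem depends on the smoothness only through $m$ and a lower bound on $\gamma$, so it is bounded in terms of $d$ and $s$. Finally $\|f\|_s\le2\|f\|_{s^+}$ implies $\omega_{s^+}\le2\omega_s$. ∎

### 11.2 Auxiliary lemmas and propositions

**Lemma 11.1.** *If $\|f\|_s\le1$, the restriction of $f$ to $G$ belongs to $\mathcal F_u(C_1)$ for every $u$, where $C_1=C_1(d,m)$. In view of* (12)*, inequality* (4) *follows.*

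*Proof.* Let $P_Q$ be the Taylor polynomial of degree $m$ of $f$ at $z_Q$, so that $|f-P_Q|\le Ch_Q^s$ on $Q$. If $Q$ has parent $Q^+$, then $|P_Q-P_{Q^+}|\le Ch_Q^s$ on $Q$. By equivalence of norms on polynomials, $P_Q-P_{Q^+}=\langle a_Q,\phi_Q\rangle$ with $|a_Q|_1\le Ch_Q^s$.

At the root, let $a_Q$ be the coefficient vector of $P_Q$, which satisfies the same bound. At a leaf containing $z\in G$, add $f(z)-P_Q(z)$ to the constant coefficient of $a_Q$. The sum (11) then telescopes to $f(z)$. All constants here depend only on $d$ and $m$. ∎

We call a tree **faithful** on $S\subset G$ if any two distinct points $y,z\in S$ lie in a common cube of the tree of side at most $2U|y-z|$. The next lemma is Chan's shifting argument [8].

**Lemma 11.2.** *If $S\subset G$ has at most $k$ points, one of the trees is faithful on $S$.*

*Proof.* Since $U>dk^2$, it is enough to show that each pair $y\neq z$ rules out at most $d$ trees. If $U|y-z|\ge1$, the root will do in every tree. Otherwise choose $h=2^{-j}\le1$ with $U|y-z|<h\le2U|y-z|$. Notice that $h>2^{-J}$.

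In each coordinate, the cubes of side $h$ of $\mathcal T_u$ have their boundaries in $h\mathbb Z-u/U$. These $U$ sets are contained in $(h/U)\mathbb Z$. They are pairwise disjoint, because $U$ is odd and the integers $2^ju$ are thus distinct modulo $U$. An interval shorter than $h/U$ meets at most one of them. Hence, in each coordinate, at most one tree separates $y$ from $z$ at side $h$. ∎

**Lemma 11.3.** *Let $\mathcal T_u$ be faithful on $S$ and let $f\in\mathcal F_u(M)$. There is $F$ with $F=f$ on $S$ and $\|F\|_s\le C_2M$, where $C_2=C(d,m)/(1-2^{-\gamma})$.*

*Proof.* We may take $M=1$. With the coefficients of (11), define for each $z\in S$ the polynomial $P_z=\sum_{Q\ni z}\langle a_Q,\phi_Q\rangle$, so that $P_z(z)=f(z)$.

Suppose that $Q$ and a point $y$ lie in a cube of side $h$. For $|\alpha|\le m$, the derivative $\partial^\alpha$ of each coordinate of $\phi_Q$ is at most $Ch^{-|\alpha|}(h/h_Q)^m$ in absolute value at $y$. Therefore
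$$|\partial^\alpha\langle a_Q,\phi_Q\rangle(y)|\le C\,h_Q^\gamma\,h^{m-|\alpha|}.\tag{13}$$
Taking $h=2$ and summing over $Q\ni z$ gives $|\partial^\alpha P_z(z)|\le C/(1-2^{-\gamma})$.

Now let $y\ne z$ belong to $S$, and let $h\le2U|y-z|$ be the side of their smallest common cube. The difference $P_y-P_z$ involves only two chains of cubes strictly inside that cube. Summing (13) along them gives
$$|\partial^\alpha(P_y-P_z)(y)|\le\frac{C\,h^{s-|\alpha|}}{1-2^{-\gamma}}\le\frac{C\,(2U)^{m+1}}{1-2^{-\gamma}}\,|y-z|^{s-|\alpha|}.$$
Theorem A.1 concludes. ∎

**Proposition 11.1.** *Let $Q$ have depth $j$ and let $(b,v)\in\Gamma_j^2$. The elements of $L_Q(b,v)$ are records for $(Q,b,v)$. The symmetric convex hull of their states contains $\rho_jK_Q(b,v)$, where*
$$\rho_j=\big(1-(2^d+3)\varepsilon\big)^{J+1-j}\ge1/2.$$

*Proof.* Both claims hold for leaves and for empty cubes. We argue by induction towards the root.

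Fix a choice in (5). The children involve disjoint sets of observations, and at most one of them contains $\bar x$. A merged element is therefore realized by a single $(\theta,w)$ that satisfies the constraints $(b_c,v_c)$ in every child $c$. These constraints are convex, so they survive the cuts. After the cuts we also have $h_Q^s|p_Q|_\infty\le b_0$. By (5), $b_Q\le b$ and $v_Q\le v$, which proves the first claim.

For the second claim, let $(\theta,w)$ satisfy $b_Q(\theta,w)\le b$ and $v_Q(w)\le v$. Put $\chi=1-(2^d+2)\varepsilon$. Obtain $b_0$, $b'_c$ and $v'_c$ by rounding up to powers of $1+\varepsilon$ the numbers
$$\max\big(\chi h_Q^s|p_Q(\theta,w)|_\infty,\ \varepsilon b\big),\qquad\max\big(\chi b_c(\theta,w),\ \varepsilon b\big),\qquad\max\big(\chi v_c(w),\ \varepsilon v\big).$$
Then
$$b_0+\sum_cb'_c\le(1+\varepsilon)\big(\chi+(2^d+1)\varepsilon\big)b\le b,\qquad\Big(\sum_c{v'_c}^2\Big)^{1/2}\le(1+\varepsilon)\big(\chi+2^{d/2}\varepsilon\big)v\le v.$$
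These numbers lie in $[\varepsilon b,b]$ or in $[\varepsilon v,v]$. They thus belong to $\Gamma_{j+1}$ and form one of the choices in (5).

We have $\chi\lambda_c(\theta,w)\in K_c(b'_c,v'_c)$ for each child. By induction, $\rho_{j+1}\chi\lambda_Q(\theta,w)$ lies in the convex hull of the merged states. It also satisfies the constraint imposed by the cuts, so it lies in the convex hull of the pooled states.

Let $\Pi$ be the symmetric convex hull of the states kept by thinning. In the chosen basis, $\Pi$ contains the unit $\ell_1$-ball, and every pooled state is within $\ell_1$-distance $\varepsilon$ of a kept one. All pooled states therefore lie in $(1+\varepsilon)\Pi$. It remains to notice that $\chi/(1+\varepsilon)\ge1-(2^d+3)\varepsilon$. The bound $\rho_j\ge1/2$ is Bernoulli's inequality. ∎

### 11.3 Proof of the classification results

#### 11.3.1 Proof of Theorem 9.1

A mistake at $x$ implies $|\hat\eta(x)-\eta(x)|\ge|\eta(x)-1/2|$. So (i) follows from Theorem 7.1.

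For (ii), let $f$ attain the maximum in (1), and put $\eta_\pm=1/2\pm f/(4\max(M,1))$. These functions take values in $[1/4,3/4]$. The Kullback–Leibler divergence between the two laws of the data is at most
$$\frac{16}3\sum_i\big(\eta_+(x_i)-\eta_-(x_i)\big)^2\le\frac43\tau^2.$$
Their Bayes rules differ at $x$. By the Bretagnolle–Huber inequality [25, Theorem 2.2], $\tilde h(x)$ errs with probability at least $\frac14e^{-4\tau^2/3}$ under one of them. ∎

#### 11.3.2 Proof of Corollary 9.1

*Part (i).* We first show that
$$\mathbb P\big(\omega(X,1/2)>t\big)\le Cn^{-1}t^{-2-d/s}.\tag{14}$$
We may assume $t\le M$. For a small constant $c$, let $h=(ct)^{1/s}\le1$ and $K=\lceil(ct)^{-2}\rceil$. Cover $[0,1]^d$ by at most $(2/h)^d$ disjoint cubes of side $h$, and put $X_{n+1}=X$.

In each cube $Q$, repeat the following step $K$ times, or until no point is left. Among the remaining vectors $\phi_Q(X_i)$ with $X_i\in Q$, choose a basis of their span with maximal volume and remove its indices. At most $DK(2/h)^d$ indices are removed in all.

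If $i$ survives, then $\phi_Q(X_i)$ is a combination of each of the $K$ disjoint bases, with coefficients in $[-1,1]$. Averaging these representations gives weights $w$ on other points of $Q$ such that
$$\sum_jw_j\phi_Q(X_j)=\phi_Q(X_i),\qquad|w|_1\le D,\qquad|w|_2^2\le D/K.$$
By Taylor's formula, every $f$ with $\|f\|_s\le M$ and $\sum_{j\ne i}f(X_j)^2\le1/4$ then satisfies
$$f(X_i)\le CMh^s+\sqrt{D/K}\le t,$$
provided $c$ is small enough. So the modulus at $X_i$, computed from the other $n$ points, exceeds $t$ for at most $DK(2/h)^d$ indices. Exchangeability gives (14).

Apply (10) conditionally on the covariates, and split according to the dyadic size of $\omega=\omega(X,1/2)$. With $C'$ the constant in (10),
$$\mathbb P\big(|\hat\eta(X)-\eta(X)|>t\big)\le\mathbb P(\omega>t/C')+\sum_{l\ge0}3e^{-4^l/2}\,\mathbb P\big(\omega>2^{-l-1}t/C'\big).$$
Together with (14), this proves (8).

Write $\Delta=|\hat\eta(X)-\eta(X)|$. By (7), (MA) and (8), for every $\delta>0$,
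$$\mathscr T(\hat h)\le2\delta\,\mathbb P\big(0<|\eta(X)-1/2|\le\delta\big)+2\,\mathbb E\,\Delta\mathbf 1\{\Delta>\delta\}\le C\big(\delta^{1+\vartheta}+n^{-1}\delta^{-1-d/s}\big).$$
Take $\delta=n^{-s/((2+\vartheta)s+d)}$.

*Part (ii).* Fix $x\in\mathcal A$ and let $\psi(z)=(((z-x)/h)^\alpha)_{|\alpha|\le m}$. Let $\mathcal I=\{i:|X_i-x|\le h\}$ and
$$\Sigma=(nh^d)^{-1}\sum_{i\in\mathcal I}\psi(X_i)\psi(X_i)^t.$$
By compactness, the volume of $\{z\in[-1,1]^d:|P(z)|\le t\}$ tends to $0$ with $t$, uniformly over polynomials $P$ of degree at most $m$ with unit coefficient vector. Hence (S) implies $\lambda_{\min}(\mathbb E\Sigma)\ge2c$.

Apply Bernstein's inequality to the entries of $\Sigma$. With probability at least $1-Ce^{-cnh^d}$, we have $\lambda_{\min}(\Sigma)\ge c$ and $\#\mathcal I\le Cnh^d$.

On this event, let $f$ attain $\omega(x,1/2)$ and let $P$ be its Taylor polynomial at $x$. Since $nh^d=h^{-2s}$,
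$$f(x)^2\le\frac C{nh^d}\sum_{i\in\mathcal I}P(X_i)^2\le\frac C{nh^d}\big(1+h^{2s}\,\#\mathcal I\big)\le Ch^{2s}.$$
With (10), this gives $\mathbb P(|\hat\eta(x)-\eta(x)|>t)\le C\exp(-ct^2h^{-2s})$ for $t\le1$.

Split (7) over the sets $\{0<|\eta-1/2|\le h^s\}$ and $\{2^lh^s<|\eta-1/2|\le2^{l+1}h^s\}$, $l\ge0$. By (MA),
$$\mathscr T(\hat h)\le Ch^{s(1+\vartheta)}\Big(1+\sum_{l\ge0}2^{l(1+\vartheta)}e^{-c4^l}\Big),$$
which is the stated bound. ∎

### 11.4 Proof of Proposition 10.1

Constants here depend on $\ell$. For a large integer $L$, set
$$q=\ell(\ell+1),\qquad\delta=L^{-q-1},\qquad\rho=L^{-1/3},\qquad g(t)=t^{\ell+1}/2.$$
For $0\le a<L$, let $z_a=(a/L,g(a/L))$ and $z_a'=z_a+(0,\delta)$. Place $\delta^{-2}$ observations at each of these points, so that $n=2L^{2q+3}$. Take $x=(0,\rho)$.

*The modulus.* Let $f$ attain $\omega(x,1)$. Then $|f(0)|\le\delta$ and $\sum_a(f(z_a')-f(z_a))^2/\delta^2\le2$. For some $a<L^{2/3}$, the corresponding difference quotient is at most $\sqrt2\rho$ in absolute value. As $\partial_2f$ is Lipschitz and $|z'_a|\le C\rho$, we get $|\partial_2f(0)|\le C\rho$. Thus $\omega(x,1)\le C\rho^2$.

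*Few pairs are split.* Call $a$ *split* if $\pi(z_a)\pi(z_a')<0$. We may assume $\pi\ne0$, and normalize its largest coefficient to $1$ in absolute value. Distinct monomials of $\pi$ give distinct powers of $t$ in $\pi(t,g(t))$. This polynomial therefore has degree at most $q$ and a coefficient of size at least $2^{-\ell}$.

If $a$ is split, then $|\pi(z_a)|\le C\delta$. If $q+1$ indices were split, Lagrange interpolation would bound all coefficients of $\pi(t,g(t))$ by $C\delta L^q=C/L$. For large $L$, there are thus at most $q$ split indices.

*The risk.* Let $W_a$ and $W_a'$ be the total weights at $z_a$ and $z'_a$. If $a$ is not split, then $W_aW_a'\ge0$, so there is $e_a\in[0,\delta]$ with $(W_a+W_a')e_a=W_a'\delta$. If $a$ is split, put $e_a=0$.

Take a smooth compactly supported $\chi$ equal to $1$ on $[0,1]^2$. Take also a smooth $\psi$ equal to $1$ on $\{|z|\le1/4\}$ and supported in $\{|z|<1/2\}$. For $z=(z^{(1)},z^{(2)})$, define
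$$f(z)=\chi(z)\big(z^{(2)}-g(z^{(1)})\big)-\sum_ae_a\,\psi\big(L(z-z_a)\big).$$
The bumps have disjoint supports, so that $\|f\|_s\le C(1+\delta L^2)\le C$. Moreover $f(x)=\rho$.

The pairs that are not split contribute nothing to $\sum_iw_if(x_i)$. The split ones contribute $\delta\sum_{a\text{ split}}W'_a$, which is at most $\sqrt q\,|w|_2$ by the Cauchy–Schwarz inequality. For $\eta=f/C$, the mean squared error is therefore at least
$$C^{-2}\big(\rho-\sqrt q\,|w|_2\big)_+^2+|w|_2^2\ge c\rho^2.$$
The root mean squared error is thus at least $cL^{1/3}\omega(x,1)$, and $L^{1/3}$ is a positive power of $n/2$. ∎

## Appendix

### Two extension theorems

**Theorem A.1** (Whitney; see [23, Chap. VI]). *Let $S\subset\mathbb R^d$ be finite, and let $(P_z)_{z\in S}$ be polynomials of degree at most $m$. Assume that, for all $y,z\in S$ and $|\alpha|\le m$,*
$$|\partial^\alpha P_z(z)|\le1,\qquad|\partial^\alpha(P_y-P_z)(y)|\le|y-z|^{s-|\alpha|}.$$
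*Then there is $F$ with $\|F\|_s\le C(d,m)$ whose Taylor polynomial of degree $m$ at each $z\in S$ is $P_z$.*

**Theorem A.2** (Fefferman's finiteness principle [11, 12]). *There are an integer $k$ and a constant $A\ge1$, depending only on $d$ and $m$, with the following property. Let $E\subset\mathbb R^d$ be finite, and let $g:E\to\mathbb R$, $e:E\to[0,\infty)$ and $M>0$ be given. Assume that for each $S\subset E$ with at most $k$ points there is $F_S$ with $\|F_S\|_s\le M$ and $|F_S-g|\le e$ on $S$. Then there is $F$ with $\|F\|_s\le AM$ and $|F-g|\le Ae$ on $E$.*

This is the main theorem of [12], for the modulus of continuity $t^\gamma$ and the sets of jets $\{P:|P(z)|\le e(z)\}$. For $m=0$ it is elementary with $k=2$: truncate $y\mapsto\min_{z\in E}(g(z)+e(z)+M|y-z|^s)$ to $[-M,M]$.
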